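\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}

\title{A Coupling Proof of the Logarithmic Fluctuation Hierarchy\\
for Sequential Interacting Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the central limit theorem of Wang and
Zhao for diffusions that are driven by the empirical measure of their
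predecessors. The theorem states that a countable family of logarithmically
weighted fluctuation fields converges to the unique strong solution of a
linear hierarchy. We show by synchronous coupling that, up to a vanishing
error, the whole family is the image of a sum of independent processes under
one bounded linear map. Convergence then follows from the continuous mapping
theorem, and the same map gives strong existence and uniqueness. No entropy
estimate, energy estimate or Yamada--Watanabe argument is needed. The
assumptions are unchanged, and the convergence holds in a stronger topology.
\end{abstract}

\section{Introduction and main result}

The empirical measure of many weakly interacting diffusions follows a
deterministic McKean--Vlasov flow, up to a Gaussian correction of order
\(N^{-1/2}\). For exchangeable systems both facts are classical
\cite{McKean,Sznitman,Tanaka,FM}. Wang and Zhao~\cite{WZ} recently showed that
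the correction changes when the particles are generated one after another: it
becomes the first component of an infinite linear system. The purpose of this
paper is to give a simpler proof of their theorem.

The particles solve
\begin{equation}\label{eq:particles}
\dd X_t^i=\bigl(b(t,X_t^i)+(K*\mu_t^{i-1})(X_t^i)\bigr)\dd t+\dd B_t^i,
\qquad i\ge1,
\end{equation}
where \(\mu_t^0:=0\) and \(\mu_t^i:=i^{-1}\sum_{j\le i}\delta_{X_t^j}\), and
the \(B^i\) are independent standard Brownian motions in \(\R^d\). The
associated McKean--Vlasov equation is
\begin{equation}\label{eq:mkv}
\dd\bar X_t=V_t(\bar X_t)\dd t+\dd B_t,
\qquad
V_t:=b(t,\cdot)+K*\bar\rho_t,
\qquad
\bar\rho_t=\operatorname{Law}(\bar X_t).
\end{equation}
We work on a fixed interval \([0,T]\) under the hypotheses of \cite{WZ}.

\begin{assumptionA}
The coefficients satisfy \(b\in C_b^\infty([0,T]\times\R^d;\R^d)\) and
\(K\in C_b^\infty(\R^d;\R^d)\cap L^1(\R^d;\R^d)\). The sequence \((X_0^i)\) is
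i.i.d.\ with an arbitrary law \(\bar\rho_0\), and is independent of \((B^i)\).
\end{assumptionA}

Since the coefficients are bounded and Lipschitz, \eqref{eq:particles} and
\eqref{eq:mkv} have unique strong solutions; see \cite{Sznitman}.

\paragraph{Origin of the logarithmic hierarchy.}
For \(n\ge0\), set
\[
h_n(u):=\frac{(\log(1/u))^n}{n!},
\qquad
Y_t^{N,n}:=\frac1{\sqrt N}\sum_{i=1}^N h_n(i/N)\,(\delta_{X_t^i}-\bar\rho_t),
\]
with \(h_0\equiv1\), and write \(Y^N=(Y^{N,n})_{n\ge0}\). Thus
\(Y^{N,0}=\sqrt N(\mu^N-\bar\rho)\). Particle \(j\) acts on each later particle
\(i\) with strength \(1/(i-1)\). Its total weight in the drift of \(Y^{N,n}\)
is therefore proportional to
\[
\sum_{i=j+1}^N\frac{h_n(i/N)}{i-1}
\approx\int_{j/N}^1\frac{h_n(v)}v\dd v=h_{n+1}(j/N).
\]
This observation from \cite{WZ} explains why level \(n\) is driven by level
\(n+1\).

To state the result, fix \(m>d/2+1\) and exponents
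\(d/2+2<\beta_\ast<\beta-2\). Let \(H^{-\beta,-m}\) be the dual of the
completion of \(C_c^\infty(\R^d)\) for the norm
\(\|(1+|x|^2)^{m/2}\varphi\|_{H^\beta}\). Put \(E:=C([0,T];H^{-\beta,-m})\),
and give \(E^{\mathbb N_0}\) the product topology. The notion of solution is
that of \cite[Definition~1.2]{WZ}.

\begin{definition}\label{def:solution}
A \emph{probabilistically weak solution} is a pair \((Y,\mathcal M)\) of
adapted processes on some stochastic basis, both with paths in
\(E^{\mathbb N_0}\), such that the following hold for all \(n,k\ge0\) and
\(\varphi,\psi\in C_c^\infty(\R^d)\).
\begin{enumerate}
\item[(i)] The paths of \(Y^n\) are weakly continuous in \(H^{-\beta_\ast}\),
and there is \(q\in(0,1/4)\) with
\[
\sum_{n\ge0}q^n\,\EE\sup_{t\le T}\|Y_t^n\|_{H^{-\beta_\ast}}^2<\infty.
\]
\item[(ii)] The law of \(\mathcal M\) is centered Gaussian, and the processes
\(M^n(\varphi):=\langle\mathcal M^n,\varphi\rangle\) are martingales with
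\begin{equation}\label{eq:bracket}
\langle M^n(\varphi),M^k(\psi)\rangle_t
=\binom{n+k}n\int_0^t\langle\bar\rho_s,\nabla\varphi\cdot\nabla\psi\rangle\dd s.
\end{equation}
\item[(iii)] Almost surely, for all \(t\le T\),
\begin{equation}\label{eq:hierarchy}
\begin{aligned}
\langle Y_t^n,\varphi\rangle
={}&\langle Y_0^n,\varphi\rangle+M_t^n(\varphi)
+\int_0^t\bigl\langle Y_s^n,\tfrac12\Delta\varphi+V_s\cdot\nabla\varphi\bigr\rangle\dd s\\
&+\int_0^t\bigl\langle\bar\rho_s,(K*Y_s^{n+1})\cdot\nabla\varphi\bigr\rangle\dd s.
\end{aligned}
\end{equation}
\end{enumerate}
The solution is \emph{probabilistically strong} if, in addition, \(Y\) is
adapted to the usual augmentation of the filtration generated by \(Y_0\) and
\(\mathcal M\).
\end{definition}

The following is \cite[Theorem~1.3]{WZ}, with the meaning of uniqueness
spelled out.

\begin{theorem}[Wang--Zhao]\label{thm:main}
Let Assumption~A hold. Then \(Y^N\) converges in law in \(E^{\mathbb N_0}\) to
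a probabilistically strong solution \(Y\). Its initial value is centered
Gaussian, and
\begin{equation}\label{eq:initial}
\EE\bigl[\langle Y_0^n,\varphi\rangle\langle Y_0^k,\psi\rangle\bigr]
=\binom{n+k}n\bigl(\langle\bar\rho_0,\varphi\psi\rangle
-\langle\bar\rho_0,\varphi\rangle\langle\bar\rho_0,\psi\rangle\bigr)
\end{equation}
for all \(n,k\ge0\) and \(\varphi,\psi\in C_c^\infty(\R^d)\). Weak solutions
are pathwise unique. Every weak solution with this initial law is strong and
has the same law as \(Y\).
\end{theorem}

\begin{remark}
The proof gives convergence in law for the norm
\(\sup_{t\le T}(\sum_nq^n\|y_t^n\|_{H^{-\beta_\ast-1}}^2)^{1/2}\), for every
\(q\in(0,1/4)\). In particular, the spatial weight is not needed. In this norm,
the expected distance from \(Y^N\) to a sum of \(N\) independent processes is
\(O(N^{\sqrt q-1/2})\); see \eqref{eq:representation}.
\end{remark}

\paragraph{Comparison with the original proof.}
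The proof in \cite{WZ}, which is the only earlier one we know, starts from the
incremental entropy bounds of \cite{WZentropy}. It obtains tightness of
\(Y^N\) from an energy estimate and removes the quadratic remainder by means of
conditional laws and exponential inequalities. It then identifies the limit
points term by term and applies a Yamada--Watanabe theorem.

Here the only a priori estimate on the interacting particles is
Lemma~\ref{lem:coupling}, an application of Gronwall's inequality. Once a
particle is replaced by its McKean--Vlasov copy, its conditional law given its
predecessors is exactly \(\bar\rho_t\), so second moments suffice for the
remainder. Tightness is needed only for a sum of independent processes, and we
never pass to the limit in an equation. The coupling uses the Lipschitz
continuity of the coefficients, which is part of Assumption~A. The entropy
bounds of \cite{WZentropy} also cover bounded measurable kernels, about which
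our argument says nothing.

\paragraph{Related literature.}
Synchronous coupling goes back to McKean~\cite{McKean} and
Sznitman~\cite{Sznitman}, and Fern\'andez--M\'el\'eard~\cite{FM} used it to
bound exchangeable fluctuation fields in Sobolev spaces.
Du--Jiang--Li~\cite{DJL} introduced sequential systems and applied this
coupling to obtain Wasserstein rates. Deducing a fluctuation theorem from the
continuity of a linear solution map is standard for density-dependent Markov
chains \cite[Chapter~11]{EK}. Tanaka~\cite{Tanaka} and
Coghi--Deuschel--Friz--Maurelli~\cite{CDFM} developed a related reduction to
independent inputs for mean-field diffusions.

Beyond exchangeability, Shkolnikov--Yeung~\cite{SY} recover the classical
fluctuation equation for interaction matrices with balanced columns, a class
that does not contain \eqref{eq:particles}. Iterated harmonic weights and the
variances \(\binom{2n}n\) appear earlier in the work of
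Bercu--Del Moral--Doucet~\cite{BDD} on interacting Markov chain Monte Carlo.

We borrow several ideas from \cite{WZ}: the reversal of predecessor sums,
orthogonality in the particle label, and the geometric weights \(q^n\) and mild
formulation used there for uniqueness. The maximum over labels in
Lemma~\ref{lem:coupling} is analogous to the upper-envelope argument of
\cite{WZentropy}. No result of either paper is used.

\paragraph{Proof strategy.}
We regard all levels as one vector in a Hilbert space on which the shift
\(n\mapsto n+1\) is bounded. The hierarchy becomes a single linear parabolic
equation with input \(Y_0+\mathcal M\), and it has a bounded solution map
\(\Phi\). We prove that
\[
Y^N=\Phi(G^N+\mathcal E^N),
\]
where \(G^N\) is a weighted sum of i.i.d.\ processes and \(\mathcal E^N\to0\).
The sum \(G^N\) converges in law to a Gaussian process \(G\), and hence
\(Y^N\) converges in law to \(\Phi(G)\).

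\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the notation, the coupling estimate and the
bounds on the weights. Section~\ref{sec:finite} derives the equation for
\(Y^N\) and estimates \(\mathcal E^N\). Section~\ref{sec:clt} treats \(G^N\).
Section~\ref{sec:main} constructs \(\Phi\) and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

In this section, we rewrite the hierarchy as one equation. We then prove one
lemma about the particles and one about the weights.

\subsection{Notation}

Write \(\alpha:=\beta_\ast\). Fix any \(q\in(0,1/4)\), and set
\[
\theta:=\sqrt q\in(0,1/2),\qquad \varepsilon_N:=N^{\theta-1/2}.
\]
Constants \(C\) may depend on \(T,d,b,K,q\) and the Sobolev exponents, but not
on \(N\), the particle label, the level or the time.

Let \(\ell_q^2\) be the space of real sequences with norm
\(|a|^2=\sum_{n\ge0}q^na_n^2\). For \(s\in\R\), let \(\HH^s\) be the separable
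Hilbert space of sequences \(y=(y^n)_{n\ge0}\) in \(H^s(\R^d)\) with norm
\[
\|y\|_s^2:=\sum_{n\ge0}q^n\|y^n\|_{H^s}^2,
\]
and let \(\CC^s:=C([0,T];\HH^s)\) carry the supremum norm. For
\(s\ge-\beta\), the space \(\CC^s\) embeds continuously in
\(E^{\mathbb N_0}\). For \(a\in\ell_q^2\) and \(z\in H^s\), put
\(a\otimes z:=(a_nz)_{n\ge0}\), so that \(\|a\otimes z\|_s=|a|\,\|z\|_{H^s}\).
The left shift \((\mathsf Sy)^n:=y^{n+1}\) has norm \(1/\theta\) on \(\HH^s\)
and on \(\ell_q^2\). Spatial operations act level by level, and the same
notation is used for \(\R^d\)-valued distributions.

Since \(\alpha-1>d/2+1\), we have \(H^{\alpha-1}\hookrightarrow C_b^1\). By
duality, for finite signed measures \(\nu\) and \(x,x'\in\R^d\),
\begin{equation}\label{eq:dirac}
\|\nu\|_{H^{1-\alpha}}\le C\|\nu\|_{\mathrm{TV}},\qquad
\|\nabla\delta_x\|_{H^{1-\alpha}}\le C,\qquad
\|\delta_x-\delta_{x'}\|_{H^{1-\alpha}}\le C|x-x'|.
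\end{equation}
Here \(\langle\nabla\delta_x,\varphi\rangle=-\nabla\varphi(x)\). Mollifying
\(K\) and integrating by parts gives
\(\|\partial^\gamma K\|_{L^2}^2\le\|K\|_{L^1}\|\partial^{2\gamma}K\|_\infty\)
for every multi-index \(\gamma\). Hence \(K\) belongs to every \(H^r\), and
\begin{equation}\label{eq:conv}
\|K*z\|_{C_b^1}\le C\|z\|_{H^{-r}},\qquad r\ge0.
\end{equation}

Define
\[
\mathcal A_ty:=V_t\,y+\bar\rho_t\,(K*\mathsf Sy).
\]
All spatial derivatives of \(V_t\) are bounded uniformly in \(t\), so
multiplication by \(V_t\) is uniformly bounded on each \(H^s\). Together with
\eqref{eq:conv} and the embedding of finite measures in \(H^{-r}\), this gives
\begin{equation}\label{eq:A}
\|\mathcal A_ty\|_{-r}\le C\|y\|_{-r},\qquad r>d/2.
\end{equation}
For fixed \(y\), the map \(t\mapsto\mathcal A_ty\) is weakly continuous, hence
measurable. We study the equation
\begin{equation}\label{eq:linear}
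y_t=g_t+\int_0^t\Bigl(\frac12\Delta y_s-\nabla\cdot\mathcal A_sy_s\Bigr)\dd s,
\qquad t\le T,
\end{equation}
and call \(g\) its \emph{input}. If \(y\) is a bounded measurable path in
\(\HH^{-r}\), the integral is a Bochner integral in \(\HH^{-r-2}\). For
\(y=Y\) and \(g=Y_0+\mathcal M\), level \(n\) of \eqref{eq:linear} tested
against \(\varphi\) is exactly \eqref{eq:hierarchy}.

We use the Burkholder--Davis--Gundy (BDG) inequality in the following form
\cite{DPZ}. For \(p\ge2\), finitely many independent real Brownian motions
\(W^j\), and predictable integrands \(\sigma^j\) in a separable Hilbert space,
\[
\EE\sup_{t\le T}\Bigl\|\sum_j\int_0^t\sigma_s^j\dd W_s^j\Bigr\|^p
\le C_p\,\EE\Bigl(\sum_j\int_0^T\|\sigma_s^j\|^2\dd s\Bigr)^{p/2}.
\]

\subsection{The coupling estimate}

Let \(\bar X^i\) solve
\(\dd\bar X_t^i=V_t(\bar X_t^i)\dd t+\dd B_t^i\) with \(\bar X_0^i=X_0^i\).
The pairs \((\bar X^i,B^i)\) are i.i.d., and \(\bar X_t^i\) has law
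\(\bar\rho_t\). Set
\[
F_t^i:=K*(\mu_t^{i-1}-\bar\rho_t),\qquad i\ge1,
\]
so that the drift of \(X^i\) is \(V_t+F_t^i\).

\begin{lemma}\label{lem:coupling}
For all \(i\ge1\) and \(t\le T\),
\[
\EE|X_t^i-\bar X_t^i|^2+\EE\|F_t^i\|_{C_b^1}^2\le\frac Ci.
\]
\end{lemma}

\begin{proof}
Let \(a_i(t)\) and \(f_i(t)\) be the square roots of the two expectations. Fix
\(N\) and put \(A(t):=\max_{i\le N}\sqrt i\,a_i(t)\). This function is bounded
because the drifts are bounded. Subtracting the equations for \(X^i\) and
\(\bar X^i\) gives
\begin{equation}\label{eq:ai}
a_i(t)\le\int_0^t\bigl(Ca_i(s)+f_i(s)\bigr)\dd s.
\end{equation}
For \(2\le i\le N\), write
\[
\mu_t^{i-1}-\bar\rho_t
=\frac1{i-1}\sum_{j<i}(\delta_{X_t^j}-\delta_{\bar X_t^j})
+\frac1{i-1}\sum_{j<i}(\delta_{\bar X_t^j}-\bar\rho_t).
\]
The terms of the last sum are independent, centered and bounded in
\(H^{1-\alpha}\). By \eqref{eq:dirac}, \eqref{eq:conv} and
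\(\sum_{j<i}j^{-1/2}\le2\sqrt{i-1}\),
\begin{equation}\label{eq:fi}
f_i(t)\le\frac C{i-1}\sum_{j<i}a_j(t)+\frac C{\sqrt{i-1}}
\le\frac{C(1+A(t))}{\sqrt i}.
\end{equation}
The final bound also holds for \(i=1\), since \(f_1\le C\). Inserting it in
\eqref{eq:ai} yields \(A(t)\le C\int_0^t(1+A(s))\dd s\). Gronwall's inequality
gives \(A\le C\) uniformly in \(N\), and \eqref{eq:fi} completes the proof.
\end{proof}

\subsection{Logarithmic weights}

For \(1\le i\le N\), define \(w_i=(w_{i,n})_{n\ge0}\) by
\(w_{i,n}:=N^{-1/2}h_n(i/N)\). We suppress the dependence on \(N\), and
unrestricted sums over particle labels run from \(1\) to \(N\).

\begin{lemma}\label{lem:weights}
The weights have the following properties.
\begin{enumerate}
\item[\textup{(i)}] \(|w_i|\le\varepsilon_Ni^{-\theta}\). Consequently,
\[
\sum_i|w_i|^2\le C,\qquad
\sum_i\frac{|w_i|}i\le C\varepsilon_N,\qquad
\sum_i\frac{|w_i|^2}i\le C\varepsilon_N^2.
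\]
\item[\textup{(ii)}] The vectors
\(e_j:=\sum_{i=j+1}^N\frac{w_i}{i-1}-\mathsf Sw_j\) satisfy
\(|e_j|\le|w_j|/j\).
\item[\textup{(iii)}] \(\sum_iw_{i,n}w_{i,k}\) is at most \(\binom{n+k}n\), and
converges to this value as \(N\to\infty\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The \(\ell^2\) norm is at most the \(\ell^1\) norm, so
\(\sqrt N|w_i|\le\sum_n\theta^nh_n(i/N)=(N/i)^\theta\). The three bounds follow
because \(0<\theta<1/2\).

(ii) The function \(f(x):=h_n(x/N)/x\) is nonnegative and nonincreasing on
\((0,N]\), and \(\int_j^Nf=h_{n+1}(j/N)\). Both \(h_n(i/N)/(i-1)\) and
\(\int_{i-1}^if\) lie between \(f(i)\) and \(f(i-1)\). Therefore
\[
\sqrt N|e_{j,n}|\le\sum_{i=j+1}^N\bigl(f(i-1)-f(i)\bigr)
\le f(j)=\sqrt N\,\frac{w_{j,n}}j.
\]

(iii) The sum equals \(\int_0^1(h_nh_k)(\lceil Nu\rceil/N)\dd u\). The
integrand is bounded by \(h_nh_k\) and converges to it pointwise. It remains to
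note that
\(\int_0^1h_nh_k=\frac1{n!\,k!}\int_0^\infty s^{n+k}e^{-s}\dd s=\binom{n+k}n\).
\end{proof}

\section{Finite-particle identity and reduction to independent inputs}
\label{sec:finite}

In this section, we show that \(Y^N\) solves \eqref{eq:linear} with an input
close to
\[
G^N:=\sum_iw_i\otimes\xi^i,
\qquad
\xi_t^i:=\delta_{X_0^i}-\bar\rho_0-\int_0^t\nabla\delta_{\bar X_s^i}\cdot\dd B_s^i.
\]
By \eqref{eq:dirac} and the BDG inequality, the \(\xi^i\) are i.i.d.\ centered
elements of \(C([0,T];H^{1-\alpha})\) whose norms have finite moments of all
orders.

\begin{proposition}\label{prop:finite}
Almost surely, \(Y^N\) solves \eqref{eq:linear} with input
\(G^N+\mathcal E^N\), where
\[
\EE\|\mathcal E^N\|_{\CC^{-\alpha}}\le C\varepsilon_N.
\]
\end{proposition}

\begin{proof}
\emph{The identity.}
Put \(\zeta_t^i:=\delta_{X_t^i}-\bar\rho_t\), so that
\(Y^N=\sum_iw_i\otimes\zeta^i\in\CC^{1-\alpha}\). It\^o's formula and the
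Fokker--Planck equation for \(\bar\rho\) give, in the sense of distributions,
\begin{equation}\label{eq:ito}
\zeta_t^i=\zeta_0^i
+\int_0^t\Bigl(\frac12\Delta\zeta_s^i
-\nabla\cdot\bigl(V_s\zeta_s^i+F_s^i\delta_{X_s^i}\bigr)\Bigr)\dd s
-\int_0^t\nabla\delta_{X_s^i}\cdot\dd B_s^i.
\end{equation}
We have \(F^1=-K*\bar\rho\), and \(F^i=(i-1)^{-1}\sum_{j<i}K*\zeta^j\) for
\(i\ge2\). Decompose
\(\delta_{X^i}=(\delta_{X^i}-\delta_{\bar X^i})+(\delta_{\bar X^i}-\bar\rho)+\bar\rho\),
and exchange the sums over \(i\) and \(j\) in the contribution of the last
term. This gives
\[
\sum_iw_i\otimes F_s^i\delta_{X_s^i}
=\bar\rho_s\,(K*\mathsf SY_s^N)+R_s^1+R_s^2+R_s^3,
\]
where
\begin{align*}
R_s^1&:=\sum_iw_i\otimes F_s^i\,(\delta_{X_s^i}-\delta_{\bar X_s^i}),\\
R_s^2&:=\sum_iw_i\otimes F_s^i\,(\delta_{\bar X_s^i}-\bar\rho_s),\\
R_s^3&:=\sum_je_j\otimes\bar\rho_s\,(K*\zeta_s^j)
-w_1\otimes\bar\rho_s\,(K*\bar\rho_s).
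\end{align*}
Summing \eqref{eq:ito} against \(w_i\) therefore yields \eqref{eq:linear} with
input \(G^N+\mathcal E^N\), where
\begin{equation}\label{eq:error}
\mathcal E_t^N:=-\int_0^t\nabla\cdot(R_s^1+R_s^2+R_s^3)\dd s
-\sum_iw_i\otimes\int_0^t
\bigl(\nabla\delta_{X_s^i}-\nabla\delta_{\bar X_s^i}\bigr)\cdot\dd B_s^i.
\end{equation}
We estimate the four terms using Lemmas~\ref{lem:coupling}
and~\ref{lem:weights}.

\smallskip\noindent\emph{The term \(R^1\).}
By \eqref{eq:dirac},
\(\|F(x)\delta_x-F(x')\delta_{x'}\|_{H^{1-\alpha}}\le C\|F\|_{C_b^1}|x-x'|\).
The Cauchy--Schwarz inequality then gives
\[
\EE\|R_s^1\|_{1-\alpha}
\le C\sum_i|w_i|\,\EE\bigl[\|F_s^i\|_{C_b^1}|X_s^i-\bar X_s^i|\bigr]
\le C\sum_i\frac{|w_i|}i\le C\varepsilon_N.
\]

\smallskip\noindent\emph{The term \(R^2\).}
Let \(\mathscr G_i:=\sigma(X_0^j,B^j:j\le i)\). Since \eqref{eq:particles} is
triangular, the function \(F_s^i\) is \(\mathscr G_{i-1}\)-measurable. The
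point \(\bar X_s^i\) is \(\mathscr G_i\)-measurable, is independent of
\(\mathscr G_{i-1}\), and has law \(\bar\rho_s\). The summands of \(R_s^2\) are
thus martingale differences in \(\HH^{1-\alpha}\), and
\[
\EE\|R_s^2\|_{1-\alpha}^2
\le C\sum_i|w_i|^2\,\EE\|F_s^i\|_\infty^2
\le C\sum_i\frac{|w_i|^2}i\le C\varepsilon_N^2.
\]

\smallskip\noindent\emph{The term \(R^3\).}
Each measure in this term has total variation at most \(2\|K\|_\infty\), so
\[
\|R_s^3\|_{1-\alpha}\le C\sum_j|e_j|+C|w_1|\le C\varepsilon_N.
\]
The divergence is bounded from \(H^{1-\alpha}\) to \(H^{-\alpha}\). Hence the
time integral in \eqref{eq:error} has expected \(\CC^{-\alpha}\) norm at most
\(C\varepsilon_N\).

\smallskip\noindent\emph{The stochastic integral.}
By \eqref{eq:dirac},
\(\|\nabla\delta_x-\nabla\delta_{x'}\|_{H^{-\alpha}}\le C|x-x'|\). The BDG
inequality bounds the expected squared \(\CC^{-\alpha}\) norm of the last sum
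in \eqref{eq:error} by
\[
C\sum_i|w_i|^2\int_0^T\EE|X_s^i-\bar X_s^i|^2\dd s
\le C\sum_i\frac{|w_i|^2}i\le C\varepsilon_N^2.\qedhere
\]
\end{proof}

\section{Gaussian limit of the independent inputs}\label{sec:clt}

In this section, we prove a central limit theorem for \(G^N\), which covers the
initial fields and the noise at once. For
\(\varphi,\psi\in C_c^\infty(\R^d)\), It\^o's isometry gives
\(\EE[\langle\xi_t^1,\varphi\rangle\langle\xi_s^1,\psi\rangle]
=Q_{s\wedge t}(\varphi,\psi)\), where
\[
Q_t(\varphi,\psi):=\langle\bar\rho_0,\varphi\psi\rangle
-\langle\bar\rho_0,\varphi\rangle\langle\bar\rho_0,\psi\rangle
+\int_0^t\langle\bar\rho_u,\nabla\varphi\cdot\nabla\psi\rangle\dd u.
\]

\begin{proposition}\label{prop:clt}
The sequence \(G^N\) converges in law in \(\CC^{1-\alpha}\) to a centered
Gaussian element \(G\) with \(\EE\|G\|_{\CC^{1-\alpha}}^2<\infty\) and
\begin{equation}\label{eq:cov}
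\EE\bigl[\langle G_t^n,\varphi\rangle\langle G_s^k,\psi\rangle\bigr]
=\binom{n+k}nQ_{s\wedge t}(\varphi,\psi).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Tightness.}
Independence, the BDG inequality, \eqref{eq:dirac} and
\(\sum_i|w_i|^2\le C\) give
\begin{equation}\label{eq:moments}
\EE\|G^N\|_{\CC^{1-\alpha}}^2\le C,
\qquad
\EE\|G_t^N-G_s^N\|_{1-\alpha}^4\le C|t-s|^2.
\end{equation}
By Kolmogorov's criterion, the \(\frac18\)-H\"older seminorms of \(G^N\) are
bounded in probability. By the Arzel\`a--Ascoli theorem, it remains to prove
that \((G_t^N)_N\) is tight for each \(t\).

Let \((z_l)\) be an orthonormal basis of \(H^{1-\alpha}\). The numbers
\(y_{n,l}:=\theta^n(y^n,z_l)_{H^{1-\alpha}}\) are orthonormal coordinates on
\(\HH^{1-\alpha}\). By Lemma~\ref{lem:weights}(iii) and
\(\binom{2n}n\le4^n\),
\[
\EE\,(G_t^N)_{n,l}^2\le c_{n,l}:=(4q)^n\,\EE\,(\xi_t^1,z_l)_{H^{1-\alpha}}^2.
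\]
The family \((c_{n,l})\) is summable because \(4q<1\). We can therefore choose
\(\lambda_{n,l}\ge1\), tending to infinity as \(n+l\to\infty\), with
\(\sum\lambda_{n,l}c_{n,l}<\infty\). The ellipsoid
\(\{y:\sum\lambda_{n,l}y_{n,l}^2\le L\}\) is compact. By Markov's inequality,
it contains \(G_t^N\) with probability at least
\(1-L^{-1}\sum\lambda_{n,l}c_{n,l}\). This proves tightness.

\smallskip\noindent\emph{The limit.}
Let \(\Lambda\) be a continuous linear functional on \(\CC^{1-\alpha}\). Then
\(\Lambda(G^N)\) is the sum of the independent centered variables
\(\Lambda(w_i\otimes\xi^i)\). Its variance is bounded in \(N\), and the fourth
moments of the summands add up to at most
\[
C\|\Lambda\|^4\sum_i|w_i|^4\le C\|\Lambda\|^4\varepsilon_N^2\longrightarrow0.
\]
By Lyapunov's central limit theorem, \(\Lambda(G^N)\) converges in law to
\(\mathcal N(0,v)\) along any subsequence on which its variance tends to
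\(v\ge0\). Thus every limit point of \((G^N)\) is centered Gaussian, and its
covariances are limits of those of \(G^N\). Since
\[
\EE\bigl[\langle G_t^{N,n},\varphi\rangle\langle G_s^{N,k},\psi\rangle\bigr]
=\Bigl(\sum_iw_{i,n}w_{i,k}\Bigr)Q_{s\wedge t}(\varphi,\psi),
\]
Lemma~\ref{lem:weights}(iii) gives \eqref{eq:cov}. The maps
\(g\mapsto\langle g_t^n,\varphi\rangle\) generate the Borel \(\sigma\)-field of
\(\CC^{1-\alpha}\), so the limit point is unique. Its second moment is finite
by \eqref{eq:moments} and Fatou's lemma.
\end{proof}

\section{Uniqueness and proof of the main result}\label{sec:main}

In this section, we solve \eqref{eq:linear} for deterministic inputs and then
deduce Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:map}
Let \(r>d/2\). For every \(g\in\CC^{1-r}\), equation \eqref{eq:linear} has
exactly one bounded measurable solution \(y:[0,T]\to\HH^{-r}\). The map
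\(\Phi:g\mapsto y\) is linear and bounded from \(\CC^{1-r}\) to \(\CC^{-r}\),
and it is causal: \(\Phi(g)_t=\Phi(g_{\cdot\wedge t})_t\).
\end{proposition}

\begin{proof}
Let \(\mathcal B\) be the Banach space of bounded measurable paths in
\(\HH^{-r}\), with norm \(\sup_{t\le T}e^{-\lambda t}\|y_t\|_{-r}\), where
\(\lambda>0\). For \(f\in\mathcal B^d\), set
\[
(\mathcal Df)_t:=\int_0^t\nabla\cdot e^{(t-s)\Delta/2}f_s\dd s.
\]
The bound \(|k|e^{-\tau|k|^2/2}\le\tau^{-1/2}\) in Fourier variables shows that
\(\nabla\cdot e^{\tau\Delta/2}\) has norm at most \(\tau^{-1/2}\) from
\((\HH^{-r})^d\) to \(\HH^{-r}\). This operator is also norm-continuous in
\(\tau>0\). Hence \(\mathcal Df\) is a continuous path, and
\[
\|\mathcal D\|_{\mathcal B^d\to\mathcal B}
\le\int_0^\infty e^{-\lambda\tau}\tau^{-1/2}\dd\tau=\sqrt{\pi/\lambda}.
\]
By \eqref{eq:A}, we may fix \(\lambda\) so large that
\(\|\mathcal D\mathcal A\|_{\mathcal B\to\mathcal B}\le1/2\), where
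\((\mathcal Ay)_t:=\mathcal A_ty_t\).

For \(y\in\mathcal B\), put \(u:=y-g\in\mathcal B\) and
\(f:=\frac12\nabla g-\mathcal Ay\in\mathcal B^d\). Equation \eqref{eq:linear}
reads \(u_t=\int_0^t(\frac12\Delta u_s+\nabla\cdot f_s)\dd s\). This is
equivalent to \(u=\mathcal Df\) by variation of constants, applied after
projection onto bounded sets of frequencies, where \(\Delta\) is a bounded
operator. Thus \eqref{eq:linear} is equivalent to
\((I+\mathcal D\mathcal A)y=g+\frac12\mathcal D\nabla g\), whose unique
solution in \(\mathcal B\) is
\[
\Phi(g)=\sum_{j\ge0}(-\mathcal D\mathcal A)^j
\Bigl(g+\frac12\mathcal D\nabla g\Bigr).
\]
Each term is a bounded causal linear map from \(\CC^{1-r}\) to \(\CC^{-r}\),
and the series converges in operator norm.
\end{proof}

By uniqueness, the maps \(\Phi\) for different values of \(r\) agree on their
common domain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
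\emph{Convergence.}
Proposition~\ref{prop:finite} and Proposition~\ref{prop:map} with
\(r=\alpha+1\) give
\begin{equation}\label{eq:representation}
Y^N=\Phi(G^N+\mathcal E^N),
\qquad
\EE\|Y^N-\Phi(G^N)\|_{\CC^{-\alpha-1}}\le C\varepsilon_N.
\end{equation}
By Proposition~\ref{prop:clt} and the continuous mapping theorem, \(Y^N\)
converges in law to \(Y:=\Phi(G)\) in \(\CC^{-\alpha-1}\). Since
\(\alpha+1<\beta\), it also converges in \(E^{\mathbb N_0}\). As \(Y_0=G_0\),
the initial value is centered Gaussian, and \eqref{eq:cov} gives
\eqref{eq:initial}.

\smallskip\noindent\emph{The limit is a strong solution.}
Set \(\mathcal M:=G-G_0\), and take the usual augmentation of the filtration of
\(G\), which is the filtration generated by \(Y_0\) and \(\mathcal M\). The
process \(Y\) is adapted because \(\Phi\) is causal. Proposition~\ref{prop:map}
with \(r=\alpha\) shows that \(Y\in\CC^{-\alpha}\) and
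\(\EE\|Y\|_{\CC^{-\alpha}}^2<\infty\). Hence
\(\EE\sup_t\|Y_t^n\|_{H^{-\alpha}}^2\le Cq^{-n}\), and
Definition~\ref{def:solution}(i) holds with parameter \(q/2\).

By \eqref{eq:cov}, the centered Gaussian process \(G\) has increments
independent of its past. Consequently \(M^n(\varphi)\) is a martingale for the
filtration of \(G\), and so is \(M^n(\varphi)M^k(\psi)\) minus the right-hand
side of \eqref{eq:bracket}. Both are continuous, so they remain martingales
after augmentation. This proves (ii). Condition (iii) is \eqref{eq:linear}.

\smallskip\noindent\emph{Pathwise uniqueness.}
Let \((\widetilde Y,\widetilde{\mathcal M})\) be a weak solution. The parameter
\(q\) fixed in Section~\ref{sec:prelim} was arbitrary, and the limit law of
\(Y^N\) on \(E^{\mathbb N_0}\) does not depend on it. We may therefore take
\(q\) so small that Definition~\ref{def:solution}(i) holds with this \(q\) for
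the solutions under consideration. Then, almost surely, \(\widetilde Y\) is a
bounded measurable path in \(\HH^{-\alpha}\). By (iii), applied to a countable
dense set of test functions, it solves \eqref{eq:linear} with input
\[
\widetilde G:=\widetilde Y_0+\widetilde{\mathcal M}.
\]
The difference of two solutions with the same initial value and the same noise
has input zero, so it vanishes by Proposition~\ref{prop:map}.

\smallskip\noindent\emph{Uniqueness in law.}
Suppose now that \(\widetilde Y_0\) has the law of \(Y_0\). Taking \(t=0\) in
(iii) gives \(\widetilde{\mathcal M}_0=0\). Let \(Z\) be a finite sum of
integrals of deterministic step functions against martingales
\(\langle\widetilde{\mathcal M}^n,\varphi\rangle\). Its bracket is
deterministic by \eqref{eq:bracket}, so
\(\exp(\mathrm iZ+\frac12\langle Z\rangle)\) is a bounded martingale, and
\[
\EE\bigl[e^{\mathrm iZ_T}\,\big|\,\widetilde Y_0\bigr]=e^{-\langle Z\rangle_T/2}.
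\]
Thus \(\widetilde{\mathcal M}\) is independent of \(\widetilde Y_0\), and its
law is determined by \eqref{eq:bracket}. It follows that \(\widetilde G\) and
\(G\) have the same law on \(E^{\mathbb N_0}\).

A continuous injection between Polish spaces maps Borel sets to Borel sets
\cite[Theorem~15.1]{Kechris}. Applied to
\(\CC^{1-\alpha}\hookrightarrow E^{\mathbb N_0}\), this shows that
\(\widetilde G\) lies in \(\CC^{1-\alpha}\) almost surely and has the law of
\(G\) there. Proposition~\ref{prop:map} gives
\(\widetilde Y=\Phi(\widetilde G)\). Hence \(\widetilde Y\) is strong and has
the law of \(Y\).
\end{proof}

\end{document}
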